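\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\DeclareMathOperator{\sav}{sav}

\title[Growth rates for higher-order difference sets]{Growth rates for higher-order difference sets, or,\\ Ruzsa's construction without the tower}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kravitz determined when $|sA-tA|\le|uA-vA|$ holds for all finite $A\subseteq\Z$. We estimate, uniformly in all four parameters, the power saving by which this inequality can fail. The saving tends to zero exactly when the relative distance $\eta$ from Kravitz's condition does. For $\max(u,v)\le\frac32\max(s,t)$ it lies between $\eta^{2+o(1)}$ and $O(\eta^{1/2})$, and both exponents are best possible.
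\end{abstract}

\maketitle

\section{Introduction}

\subsection{Higher-order difference sets}
Write $rA$ for the set of sums of $r$ elements of a nonempty set $A$, with $0A:=\{0\}$. We are concerned with the inequality
\begin{equation}\label{eq:main}
|sA-tA|\le|uA-vA|
\end{equation}
for finite $A\subseteq\Z$. Negation does not affect cardinalities, so we assume throughout that $s\ge t\ge0$ and $u\ge v\ge0$. We also assume that $s,u\ge1$. Kravitz~\cite{kra} proved that \eqref{eq:main} holds for every $A$ if and only if $s\le u$ and $t\le v$. He then asked how badly it can fail in the other cases. This is measured by
$$\gamma=\gamma(s,t,u,v):=\sup_{2\le|A|<\infty}\left(1-\frac{\log|uA-vA|}{\log|sA-tA|}\right).$$
By taking Cartesian powers, one sees that the growth rate $\alpha(s,t,u,v)$ of \cite{kra} equals $1/(1-\gamma)$. Put
$$d:=\max(s-u,\ t-v,\ 0)\qquad\text{and}\qquad\eta:=\frac{d}{\max(s,u)}.$$
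Kravitz's theorem says that $\gamma>0$ if and only if $\eta>0$. The lower bound implicit in his proof is the reciprocal of a tower of height about $u+v$. Our main result bounds $\gamma$ from both sides in terms of $\eta$ alone, however many summands there are. Here and below, $C$ is an absolute constant that may change between occurrences, and the constants implicit in $\ll$ and $\gg$ are absolute.

\begin{theorem}\label{thm:main}
Suppose that $\eta>0$.
\begin{enumerate}[(a)]
\item We always have $(\eta/2)^{C/\eta}\le\gamma\le C\sqrt\eta$.
\item If $u\le3s/2$, then $\gamma\gg\eta^2/\log^2(2/\eta)$.
\item If $u\ge s$, then
$$(\eta/2)^{C\min\{u/t,\ (u/s)^2\}}\le\gamma\le\min\left\{2^{-\lfloor u/s\rfloor},\ (t/s)^{\lfloor u/(2s)\rfloor}\right\}.$$
\end{enumerate}
\end{theorem}

Part (a) is a stability version of Kravitz's theorem: along any sequence of quadruples, $\alpha\to1$ if and only if $\eta\to0$. Its lower bound is optimal up to a factor $\log(2/\eta)$ in the exponent, since $\gamma(t,t,u,0)\le2^{-\lfloor1/\eta\rfloor}$ for $u\ge t$ by (c). Parts (b) and (c) show that $\gamma$ is polynomial in $\eta$ whenever $u/s$ is bounded, and that the power must grow with $u/s$.

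The exponents $2$ and $1/2$ cannot be improved. In fact, in the following two families we determine $\gamma$ up to logarithmic factors.

\begin{theorem}\label{thm:sharp}\leavevmode
\begin{enumerate}[(a)]
\item If $u<s$, then
$$\frac{\eta^2}{\log^2(2/\eta)}\ll\gamma(s,0,u,u)\le\eta^2,\qquad\text{where }\eta=1-u/s.$$
\item Suppose that $s\le u\le3s/2$, $t\ge1$ and $v\le t/2$, and put $D:=\max(u-s,\sqrt{st})$. Then
$$\frac{t/D}{\log(2D/t)}\ll\gamma(s,t,u,v)\ll\frac tD.$$
\end{enumerate}
\end{theorem}

In (b) we have $t/D=\sqrt\eta$ when $u=s$ and $v=0$. The two examples singled out in \cite{kra} are $|100A|>|99A-99A|$ and $|10A-10A|>|9A-100000A|$. For the families containing them, we obtain
$$\gamma(u+1,0,u,u)=u^{-2+o(1)}\qquad\text{and}\qquad\frac ut\ll\log\frac1{\gamma(t,t,u,t-1)}\ll\frac ut\log(2u)\quad(u\ge t).$$

\subsection{Sums of dilates}
Let $\lambda\cdot A:=\{\lambda a:a\in A\}$. As in \cite{kra}, a multiset $\{\mu_1,\ldots,\mu_m\}$ of nonzero integers \emph{dominates} $\{\lambda_1,\ldots,\lambda_\ell\}$ if, for some $r\ne0$, it has disjoint submultisets with sums $r\lambda_1,\ldots,r\lambda_\ell$. Kravitz showed that domination characterizes the inequalities between two sums of dilates. We remove the tower from this result as well.

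\begin{theorem}\label{thm:dilates}
Let $\ell,m\ge1$, and let $\lambda_1,\ldots,\lambda_\ell,\mu_1,\ldots,\mu_m$ be nonzero integers of absolute value at most $H$. If $\{\mu_1,\ldots,\mu_m\}$ does not dominate $\{\lambda_1,\ldots,\lambda_\ell\}$, then there is a finite $A\subseteq\Z$ with $|A|\ge2$ and
$$|\mu_1\cdot A+\cdots+\mu_m\cdot A|\le|\lambda_1\cdot A+\cdots+\lambda_\ell\cdot A|^{1-\delta},\qquad\delta:=\bigl(C\ell m^3\log(2\ell mH)\bigr)^{-m}.$$
\end{theorem}

Already for $A-A$ and $mA$, one cannot take $\delta>2^{-m}$.

\subsection{Relation to prior work}
Building on Haight~\cite{hai}, Ruzsa~\cite{ruz} proved that $0<\gamma(1,1,u,0)\le2^{-u}$, with a lower bound of tower type. He also proved that $\gamma(s,0,1,1)\le(1-1/s)^2$. Our upper bounds extend these two arguments, and our passage from integers to residues follows his use of a random projection. Kravitz~\cite{kra} generalized Ruzsa's construction to all pairs of linear forms. Pebody~\cite{peb} generalized it to finite families of forms, and so settled the problems on sumset races posed in \cite{kra}. The results of these last two papers are qualitative.

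We use three constructions. The first is a variant of the simplex example of Hennecart, Robert and Yudin~\cite{hry}. The second uses martingales on a binary tree. Geometrically, it compares lattice coverings by a simplex and by a difference of two of its dilates. Lian, Wang and Xue~\cite{lwx} use a recursive construction for the closely related comparison between the covering radii of a convex body and of its difference body. What we need is the very unbalanced case, together with a bound on the proportion covered. The third construction is a more economical form of Ruzsa's induction. It keeps Kravitz's linear-algebra step, and it terminates for the reason used by Ruzsa and Pebody: a partition of the summands cannot be refined indefinitely. The difference is that each step reads a single bit of one earlier coordinate, rather than all of the earlier coordinates.

\subsection{Open problems}
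Our bounds do not determine the order of $\gamma$ for every quadruple. Three gaps remain, apart from the logarithms in Theorem~\ref{thm:sharp}. First, we do not know whether the lower bound in Theorem~\ref{thm:main}(a) can be raised to $e^{-C/\eta}$. Second, for a fixed integer $a\ge2$ and $s\to\infty$, we place $\gamma(s,1,as,0)$ only between $s^{-Ca^2}$ and $s^{-\lfloor a/2\rfloor}$. Is the true exponent linear or quadratic in $a$? Third, the correct power of $\eta$ is unknown in part of the range $u\le3s/2$. For example, we show only that $\gamma(s,0,s-1,\lfloor s/2\rfloor)$ is between $s^{-2-o(1)}$ and $s^{-1}$.

\subsection{Organization of the paper}
Section~\ref{sec:pairs} treats the model problem of making $aX+bY$ smaller than $X-Y$. Section~\ref{sec:tower} removes the tower from Ruzsa's induction and proves Theorem~\ref{thm:dilates}. Section~\ref{sec:general} combines the constructions, proves the upper bounds, and deduces Theorems~\ref{thm:main} and~\ref{thm:sharp}.

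\section{Two unbalanced constructions}\label{sec:pairs}

For nonempty finite sets $S,\Sigma$ with $|\Sigma|\ge2$, define the \emph{saving}
$$\sav(S,\Sigma):=\max\left(0,\ 1-\frac{\log|S|}{\log|\Sigma|}\right).$$
We will always bound it by the following observation:
\begin{equation}\label{eq:half}
\text{if $|\Sigma|\ge q$ and $|S|\le q/2$, then $\sav(S,\Sigma)\ge1/\log_2q$.}
\end{equation}
To \emph{lift} a subset of $\Z/q\Z$ is to take its representatives in $[0,q)$. Lifting the summands of a signed sumset with $r$ terms does not decrease its size, and increases it by a factor of at most $r$. We will also use without comment that deleting summands cannot increase the size of a sumset.

Both constructions in this section tolerate $b$ copies of $Y$ at a cost that is only polynomial in $b$. The first allows a single copy of $X$.

\begin{proposition}\label{prop:simplex}
For every integer $b\ge1$, there are finite subsets $X,Y$ of some $\Z^N$ such that
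$$\sav(X+bY,\ X-Y)\gg\frac1{b\log(2b)}.$$
\end{proposition}

\begin{proof}
Put $M:=4(b+1)$ and $N:=4(M+1)$. Let $\Delta(r)$ be the set of vectors in $\Z_{\ge0}^N$ with coordinate sum at most $rN$, so that $|\Delta(M)|=\binom{MN+N}{N}$. Let $X:=\Delta(M-1+2/M)$, and let $Y$ consist of the vectors in $\{0,1\}^N$ with at most $2N/M$ ones.

A given coordinate vanishes for a proportion $1/(M+1)$ of the elements of $\Delta(M)$. By Markov's inequality, at least half of all $z\in\Delta(M)$ have at most $2N/M$ zeros. For such a $z$, let $y\in Y$ be the indicator vector of its zeros. Then $z-(1,\ldots,1)+y\in X$. Hence $|X-Y|\ge q:=|\Delta(M)|/2$.

On the other hand, $X+bY\subseteq\Delta(M-1/2)$, and
$$\frac{|\Delta(M-1/2)|}{|\Delta(M)|}=\prod_{j=1}^N\left(1-\frac{N/2}{MN+j}\right)\le\left(1-\frac1{2(M+1)}\right)^N\le e^{-2}<\frac14.$$
Since $\log q\le N\log(e(M+1))\ll b\log(2b)$, we conclude by \eqref{eq:half}.
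\end{proof}

The second construction allows several copies of $X$. It rests on the fact that a martingale with $L$ steps of constant size typically moves by about $\sqrt L$, although along some branch it falls by a constant times $L$.

\begin{proposition}\label{prop:martingale}
Let $1\le a\le b$ be integers. There is a positive integer $n\le(2b)^{Ca^2}$ with the following property. For all integers $M\ge300b$ and $N\ge1$, and for $q:=M^{nN}$, there are $X,Y\subseteq\Z/q\Z$ such that
$$X-Y=\Z/q\Z\qquad\text{and}\qquad|aX+bY|\le2^{-N}q.$$
\end{proposition}

\begin{proof}
Put
$$L:=\lceil5000a^2\log(100b)\rceil,\qquad h:=\frac L{100a},\qquad\varepsilon:=\frac L{200b},\qquad n:=2^L-1.$$
Let $\T:=\mathbb R/\Z$, and write $\|\cdot\|$ for the distance to $0$ in $\T$. We index the coordinates of $\T^n$ by the binary strings of length less than $L$. A \emph{branch} is the set of the $L$ proper prefixes of a string of length $L$.

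Given $F\colon\{0,1\}^L\to\mathbb R$, let $F(\sigma)$ be the average of $F$ over the strings with prefix $\sigma$. Define the additive map $F\mapsto\pi(F)\in\T^n$ by
$$\pi(F)_\sigma:=\tfrac12\bigl(F(\sigma0)-F(\sigma1)\bigr)\bmod1.$$
Let $K(r)$ be the set of all $\pi(F)$ where $F\ge0$ has average at most $r$. Clearly $K(r)+K(r')\subseteq K(r+r')$, so
\begin{equation}\label{eq:mass}
aK(h+\varepsilon)+bK(\varepsilon)\subseteq K(L/50).
\end{equation}

{\bf Differences.} We claim that $K(h+\varepsilon)-K(\varepsilon)=\T^n$. Represent the coordinates of $z\in\T^n$ by reals $z_\sigma\in[-1/2,1/2]$. Define $F$ to be $h$ on the empty string, and recursively set $F(\sigma0):=F(\sigma)+z_\sigma$ and $F(\sigma1):=F(\sigma)-z_\sigma$. Then $\pi(F)=z$. Along the prefixes of a uniformly random string of length $L$, the values of $F$ form a martingale with increments of size at most $1/2$. By Azuma's inequality, the final value is negative with probability at most $e^{-2h^2/L}\le1/(100b)$. It is never less than $-L/2$. Hence the negative part $F^-$ of $F$ on $\{0,1\}^L$ has average at most $\varepsilon$, and the positive part $F^+$ has average at most $h+\varepsilon$. Now $z=\pi(F^+)-\pi(F^-)$.

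{\bf Sums.} Let $z=\pi(F)\in K(r)$, with $F$ as in the definition of $K(r)$. Start at the empty string, and always pass to a child on which $F$ is smallest. The step from $\sigma$ decreases $F$ by at least $\|z_\sigma\|$, and $F$ stays nonnegative. Thus
\begin{equation}\label{eq:branch}
\text{every $z\in K(r)$ has a branch on which $\textstyle\sum_\sigma\|z_\sigma\|\le r$.}
\end{equation}
Let $E\subseteq\T^n$ be the set of points having a branch on which this sum is at most $0.03L$. A union bound over the branches shows that $E$ has measure at most
$$2^L\frac{(0.06L)^L}{L!}\le(0.12e)^L\le\frac12.$$

{\bf Passing to a cyclic group.} Consider the homomorphism
$$\phi\colon\Z/q\Z\to\T^{nN},\qquad\phi(x):=(x/M,\ x/M^2,\ \ldots,\ x/M^{nN}).$$
Divide $\T^{nN}$ into the $q$ standard half-open cubes of side $1/M$. The cube containing $\phi(x)$ is given by the base-$M$ digits of $x$, so each cube contains $\phi(x)$ for exactly one $x$. Let $X$ and $Y$ consist of the residues whose images lie within sup-distance $1/M$ of $K(h+\varepsilon)^N$ and $K(\varepsilon)^N$, respectively.

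Given a residue $z$, write $\phi(z)=\xi-\zeta$ with $\xi\in K(h+\varepsilon)^N$ and $\zeta\in K(\varepsilon)^N$. Choose $y$ with $\phi(y)$ in the cube of $\zeta$. Then $y\in Y$ and $z+y\in X$, so $z\in X-Y$.

If $z\in aX+bY$, then by \eqref{eq:mass} every point of the cube of $\phi(z)$ is within $(a+b+1)/M\le1/100$ of $K(L/50)^N$. By \eqref{eq:branch}, that cube lies in $E^N$. At most $2^{-N}q$ cubes do so.
\end{proof}

\begin{corollary}\label{cor:martingale}
For all integers $1\le a\le b$, there are finite $X,Y\subseteq\Z$ such that
$$\sav(aX+bY,\ X-Y)\ge(2b)^{-Ca^2}.$$
\end{corollary}

\begin{proof}
Take $M:=300b$ and $N:=4b$ in Proposition~\ref{prop:martingale}, and lift. Then $|X-Y|\ge q$ and $|aX+bY|\le2b\cdot2^{-4b}q\le q/2$. Apply \eqref{eq:half}.
\end{proof}

\section{Ruzsa's induction without the tower}\label{sec:tower}

Ruzsa's method makes one coordinate of a sum vanish. The summands are sorted into classes whose members agree in that coordinate, and each class is made to cancel internally. The difficulty is that each summand must recognize its own class without seeing the other summands. The next lemma achieves this with few coordinates.

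\begin{lemma}\label{lem:sort}
Let $m,\beta\ge1$ be integers. There is a set $T$ with $|T|\le m^{2m}\beta^{m-1}$, and for each $\tau\in T$ there are a partition $\mathcal P_\tau$ of $[m]$ and a map $c_\tau\colon(\{0,1\}^\beta)^T\to\mathcal P_\tau$, with the following property. For all $x^1,\ldots,x^m\in(\{0,1\}^\beta)^T$, there is $\tau\in T$ such that
\begin{enumerate}[(i)]
\item $h\in c_\tau(x^h)$ for every $h\in[m]$;
\item $x^h_\tau=x^{h'}_\tau$ whenever $h,h'$ lie in the same part of $\mathcal P_\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
A \emph{move} splits one part of a partition into an ordered pair $(P_0,P_1)$ of nonempty sets, and names a position $e\in[\beta]$. Let $T$ be the set of all sequences of moves starting from the partition $\{[m]\}$, and let $\mathcal P_\tau$ be the partition produced by $\tau$. Reading the moves backwards, we see that there are $\beta^{m-1}\prod_{i=2}^mi(i-1)$ sequences of the maximal length $m-1$. Each has $m$ prefixes, and every element of $T$ is such a prefix. Thus $|T|\le(m!)^2\beta^{m-1}$.

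For the empty sequence, put $c_\tau(x):=[m]$. Suppose that $\tau'$ is $\tau$ followed by the move $(P_0,P_1,e)$. If $c_\tau(x)=P_0\cup P_1$, let $c_{\tau'}(x)$ be $P_0$ or $P_1$ according as the $e$-th bit of $x_\tau$ is $0$ or $1$. Otherwise let $c_{\tau'}(x):=c_\tau(x)$.

Given $x^1,\ldots,x^m$, the empty sequence satisfies (i). Let $\tau$ be a longest sequence satisfying (i). If (ii) fails on a part $P$, then for some $e$ the $e$-th bit of $x^h_\tau$ is not constant over $h\in P$. Splitting $P$ according to that bit gives a longer sequence satisfying (i), which is a contradiction.
\end{proof}

We apply the lemma to residues modulo integers of size at most $2^\beta$, written in binary. To find suitable moduli, we use the fact that the $j$-th prime lies in $(j,j^2]$ for $j\ge2$.

\begin{proof}[Proof of Theorem~\ref{thm:dilates}]
We begin with the linear-algebra step from \cite{kra}. For a map $r\colon[m]\to[\ell]$ and a set $P\subseteq[m]$, put $\sigma_i:=\sum_{h\in P,\ r(h)=i}\mu_h$. By hypothesis, the vector $\sigma$ is not a nonzero multiple of $\lambda$. Hence there are rationals $\theta_i=\theta_i(r,P)$, with denominators at most $2mH^2$, such that
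\begin{equation}\label{eq:theta}
\sum_i\lambda_i\theta_i=1\qquad\text{and}\qquad\sum_i\sigma_i\theta_i=0.
\end{equation}
Indeed, if $\sigma=0$, take $\theta=(1/\lambda_1,0,\ldots,0)$. Otherwise apply Cramer's rule to a nonzero $2\times2$ minor of the matrix with rows $\lambda$ and $\sigma$.

Apply Lemma~\ref{lem:sort} with $\beta:=\lceil C_0m\log(2\ell mH)\rceil$, and put $B:=4mH^2\ell^m|T|$. Choose distinct primes $p_{r,\tau}\in[B,4B^2]$, one for each of the $\ell^m|T|$ pairs $(r,\tau)$. Since $\log B\ll m\log(2\ell mH)+m\log\beta$, these primes are at most $2^\beta$ if the absolute constant $C_0$ is large enough. The group $G:=\prod_{r,\tau}\Z/p_{r,\tau}\Z$ is cyclic, and its order $q$ satisfies $\log_2q\le(\ell m^2\beta)^m$.

For $x\in G$, write $x_r:=(x_{r,\tau})_{\tau\in T}$. Define $\varphi_1,\ldots,\varphi_\ell\colon G\to G$ by
$$\varphi_i(x)_{r,\tau}:=\theta_i\bigl(r,c_\tau(x_r)\bigr)\,x_{r,\tau},$$
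and let $A:=\bigcup_i\varphi_i(G)$. Since $\sum_i\lambda_i\varphi_i(x)=x$, we have $\sum_i\lambda_i\cdot A=G$.

An element of $\sum_h\mu_h\cdot A$ has the form $\sum_h\mu_h\varphi_{r(h)}(x^h)$ for some $r$ and $x^1,\ldots,x^m$. Let $\tau$ be given by Lemma~\ref{lem:sort} for $x^1_r,\ldots,x^m_r$. By (i), (ii) and \eqref{eq:theta}, each part of $\mathcal P_\tau$ contributes $0$ to the coordinate $(r,\tau)$. So the element has a vanishing coordinate, and $|\sum_h\mu_h\cdot A|\le\ell^m|T|q/B=q/(4mH^2)$. Lifting $A$ multiplies this bound by at most $\sum_h|\mu_h|\le mH$, and \eqref{eq:half} completes the proof.
\end{proof}

In the next application, one class may fail to cancel. We absorb it by placing a copy of Proposition~\ref{prop:martingale} in every coordinate.

\begin{proposition}\label{prop:triple}
For all integers $1\le k\le b$, there are finite $X,Y,Z\subseteq\Z$ such that
$$\sav(kX+bY+kZ-Z,\ X-Y-Z)\ge(2b)^{-Ck}.$$
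\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:sort} with $m:=2k+1$ and $\beta:=(2b)^{C_1}$, where $C_1$ is a large absolute integer. Then $\beta|T|\le(2b)^{3k(C_1+4)}$. Put $N:=\lceil\log_2(16b|T|)\rceil$, and choose distinct primes $M_\tau\in[300b,(300b+|T|)^2]$ for $\tau\in T$. Proposition~\ref{prop:martingale} with $a=1$ gives $n\le(2b)^C$, moduli $q_\tau:=M_\tau^{nN}$, and sets $X_\tau,Y_\tau$ with
$$X_\tau-Y_\tau=\Z/q_\tau\Z\qquad\text{and}\qquad|X_\tau+bY_\tau|\le2^{-N}q_\tau.$$
We have $\log_2q_\tau\ll n\log^2(2b|T|)\ll nC_1^2b^4$, so $q_\tau\le2^\beta$ if $C_1$ is large enough. The group $G:=\prod_\tau\Z/q_\tau\Z$ is cyclic, and its order $q$ satisfies $\log_2q\le\beta|T|$.

For $P\subseteq[m]$, put
$$i:=|P\cap[1,k]|\qquad\text{and}\qquad j:=|P\cap[k+1,2k]|-|P\cap\{m\}|.$$
Let $\theta(P):=j/(i+j)$ if $i+j\ne0$, and $\theta(P):=1$ otherwise. The denominators are invertible modulo each $q_\tau$. For $x\in W:=\prod_\tau X_\tau$, define $\varphi(x)_\tau:=\theta(c_\tau(x))\,x_\tau$, and set
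$$X:=\{\varphi(x):x\in W\},\qquad Z:=\{\varphi(x)-x:x\in W\},\qquad Y:=\prod_\tau Y_\tau.$$
Then $X-Y-Z\supseteq W-Y=G$.

An element of $kX+kZ-Z$ has the form
$$\sum_{h=1}^k\varphi(x^h)+\sum_{h=k+1}^{2k}\bigl(\varphi(x^h)-x^h\bigr)-\bigl(\varphi(x^m)-x^m\bigr),\qquad x^1,\ldots,x^m\in W.$$
Take $\tau$ as in Lemma~\ref{lem:sort}. A part $P\in\mathcal P_\tau$ contributes $((i+j)\theta(P)-j)\xi$ to the coordinate $\tau$, where $\xi\in X_\tau$ is the common value of the $x^h_\tau$ with $h\in P$. Since $i\ge0$ and $j\ge-1$, this contribution is $0$ unless $(i,j)=(1,-1)$. In that case $m\in P$, and the contribution is $\xi$. So the coordinate $\tau$ lies in $\{0\}\cup X_\tau$.

It follows that every element of $kX+bY+kZ-Z$ has some coordinate $\tau$ in $bY_\tau\cup(X_\tau+bY_\tau)$. There are at most $2|T|2^{-N}q\le q/(8b)$ such elements. Lifting costs a factor of at most $2k+b+1\le4b$, and we conclude by \eqref{eq:half}.
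\end{proof}

\section{The general setting}\label{sec:general}

\subsection{Overall strategy}
Put $I:=\{1,\ldots,s\}$ and $J:=\{s+1,\ldots,s+t\}$. We will take
$$A:=\bigcup_{i\in I}R_i\ \cup\ \bigcup_{j\in J}(-R_j),$$
so that $sA-tA\supseteq R_1+\cdots+R_{s+t}$. The set $uA-vA$ is then the union of the sets $\sum_i(w_i^+R_i-w_i^-R_i)$, over all choices of nonnegative integers $w_i^\pm$ with
\begin{equation}\label{eq:usage}
\sum_{i\in I}w_i^++\sum_{j\in J}w_j^-=u\qquad\text{and}\qquad\sum_{i\in I}w_i^-+\sum_{j\in J}w_j^+=v.
\end{equation}
We call such a choice a \emph{usage}. The \emph{weight} of an index $i$ is $w_i^++w_i^-$. The index is \emph{forward} if $w_i^-=0$ and \emph{backward} if $w_i^+=0$. An index of weight $0$ is both.

The sets $R_i$ will be Cartesian products, and in each coordinate at most three of them will be nontrivial. Suppose, for example, that $R_i$ is $X$ and $R_j$ is $-Y$ in some coordinate. If one of $i,j$ is forward and the other is backward, then the usage produces $\pm(aX+bY)$ there, where $a$ and $b$ are the two weights. Only these weights matter, and not the total number $u+v$ of summands. This is why our bounds depend only on ratios of the parameters.

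\subsection{Assembling the constructions}
An \emph{entry} consists of nonempty finite sets $X_1,\ldots,X_r$ in some $\Z^n$, with $|X_1+\cdots+X_r|\ge2$, together with indices $i_1,\ldots,i_r\in[s+t]$, which need not be distinct. We say that $(X_1,\ldots,X_r)$ is \emph{placed at} $(i_1,\ldots,i_r)$. The saving of the entry against a usage is
$$\sav\Bigl(\sum_k\bigl(w^+_{i_k}X_k-w^-_{i_k}X_k\bigr),\ \sum_kX_k\Bigr).$$

\begin{lemma}\label{lem:assemble}
Let $\Omega$ be a nonempty finite list of entries whose average saving against every usage is at least $\kappa$. Then $\gamma\ge\kappa$.
\end{lemma}

\begin{proof}
Let $p$ be a large prime. In this proof, $O(\cdot)$ may depend on everything except $p$.

Fix an entry, put $\Sigma:=\sum_kX_k$, and let $N$ be least with $M:=|\Sigma|^N\ge p$. Then $M=O(p)$. Distinct elements of $\Sigma^N$ are distinct modulo $p$, so they collide with probability $1/p$ under a uniformly random homomorphism $\psi\colon\Z^{nN}\to\Z/p\Z$. Fix $\psi$ with at most $M+M^2/p\le2M^2/p$ colliding ordered pairs, including the diagonal. By the Cauchy--Schwarz inequality, $|\psi(\Sigma^N)|\ge p/2$. Put $\bar X_k:=\psi(X_k^N)$. If the entry has saving $\delta$ against a usage, then
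$$\Bigl|\sum_k\bigl(w^+_{i_k}\bar X_k-w^-_{i_k}\bar X_k\bigr)\Bigr|=O(p^{1-\delta}).$$
Indeed, the left-hand side is at most $M^{1-\delta}$ if $\delta>0$, and it is always at most $p$.

Now define product sets $R_i\subseteq(\Z/p\Z)^\Omega$. The factor of $R_i$ at an entry is the sum of the sets $\bar X_k$ with $i_k=i$, or $\{0\}$ if there are none. With $A$ as above, we get
$$|sA-tA|\ge(p/2)^{|\Omega|}\qquad\text{and}\qquad|uA-vA|=O\bigl(p^{(1-\kappa)|\Omega|}\bigr),$$
since there are $O(1)$ usages. Both estimates survive when we lift $A$ to $[0,p)^\Omega$. We then map to $\Z$ by a homomorphism that is injective on the two sumsets, and let $p\to\infty$.
\end{proof}

Every usage has many forward and many backward indices, with controlled weights.

\begin{lemma}\label{lem:usage}
Suppose that $d>0$, and put $\rho:=\max(1,u/s)$. For every usage, there are sets of indices $S_1,S_2$, one consisting of forward indices and the other of backward indices, whose sizes satisfy $s\ge n_1\ge n_2\ge d$. Each of them has total weight at most $\rho(n_1+n_2)$. If $u\ge s$, then one of them lies in $I$ and the other in $J$.
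\end{lemma}

\begin{proof}
In both of the following cases, we name the larger of the two sets $S_1$.

Suppose first that $d=t-v$, which is automatic if $u\ge s$. Take the forward indices in $I$ and the backward indices in $J$. The second equation in \eqref{eq:usage} gives $n_1+n_2\ge s+t-v=s+d$. Each set has size at most $s$, and hence at least $d$. By the first equation, each has total weight at most $u\le\rho(n_1+n_2)$.

Otherwise $d=s-u$, and $v\le u<s$. Take the forward indices in $I$ and the backward indices in $I$. There are at least $s-v\ge d$ of the former and $s-u=d$ of the latter. At least $s-n_1-n_2$ indices in $I$ lie in neither set, and they have $w_i^+,w_i^-\ge1$. Since $\sum_Iw_i^+\le s$ and $\sum_Iw_i^-\le s$, each of the two sets has total weight at most $n_1+n_2$.
\end{proof}

Since $n_1+n_2\le2n_1$, Markov's inequality gives the following consequence.
\begin{equation}\label{eq:markov}
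\begin{gathered}
\text{At least half of the indices in $S_1$ have weight at most $4\rho$, and}\\
\text{at least half of the indices in $S_2$ have weight at most $4\rho n_1/n_2\le4/\eta$.}
\end{gathered}
\end{equation}

\subsection{Upper bounds}
We use three standard inequalities for nonempty finite subsets of an abelian group, where $1\le i\le j$:
\begin{align}
|W|\,|B-B'|&\le|W+B|\,|W+B'|,\label{eq:triangle}\\
|jA|&\le\bigl(|W+iA|/|W|\bigr)^{j/i}|W|,\label{eq:plunnecke}\\
|W+jA|&\le|W+iA|^{j/i}.\label{eq:submult}
\end{align}
The first two are Ruzsa's triangle inequality and Pl\"unnecke's inequality; see \cite{ruz2}. For the third, Gyarmati, Matolcsi and Ruzsa~\cite{gmr} proved that $|B_0+\cdots+B_j|^j\le\prod_{k=0}^j|\sum_{h\ne k}B_h|$. Taking $B_0=W$ and $B_1=\cdots=B_j=A$, and using $|jA|\le|W+jA|$, we get $|W+jA|^{j-1}\le|W+(j-1)A|^j$. Iterating this gives \eqref{eq:submult}.

\begin{proposition}\label{prop:upper}\leavevmode
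\begin{enumerate}[(a)]
\item If $k,r$ are positive integers with $k\ge t-v$ and $rk\le u$, then
$$\gamma\le\frac{\max(0,\ s+rk-u)}u+\frac1r.$$
\item If $t\ge1$, then $\gamma\le\min\{2^{-\lfloor u/s\rfloor},\ (t/s)^{\lfloor u/(2s)\rfloor}\}$.
\item If $t=0$ and $u<s$, then $\gamma\le(s-u)(s-v)/s^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $A$, and put $f(i,j):=\log|iA-jA|$, $F:=f(s,t)$ and $g:=f(u,v)$.

(a) Apply \eqref{eq:triangle} with $W=(jk)A$, $B=sA-vA$ and $B'=kA$. This gives
$$F\le f(s+jk,v)+f((j+1)k,0)-f(jk,0).$$
Averaging over $0\le j<r$, and then using \eqref{eq:submult} with $W=-vA$, we obtain
$$F\le f(s+rk,v)+\frac{f(rk,0)}r\le\left(\max\Bigl(1,\frac{s+rk}u\Bigr)+\frac1r\right)g.$$
The claim follows because $1-g/F\le F/g-1$.

(b) The sequence $e_j:=F-f(j,0)$ is nonincreasing, with $e_0=F$ and $e_u\ge F-g$. By \eqref{eq:triangle} with $W=jA$, $B=sA$ and $B'=tA$, we have $e_{j+s}+e_{j+t}\le e_j$. In particular $e_{j+s}\le e_j/2$, which gives the first bound. Put $r:=\lfloor s/t\rfloor$. Summing the same inequality at $j,j+t,\ldots,j+(r-1)t$ gives $(r+1)e_{j+2s}\le e_j$. Since $r+1>s/t$, the second bound follows.

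(c) By \eqref{eq:plunnecke} with $W=-vA$, we have $g\ge\frac usF+(1-\frac us)f(v,0)$. Also $f(v,0)\ge\frac vsF$, by \eqref{eq:submult} with $W=\{0\}$ if $v\ge1$, and trivially if $v=0$. Hence $g/F\ge1-(s-u)(s-v)/s^2$.
\end{proof}

\subsection{Deduction of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use repeatedly that $s+t\le2s$ and $d/s\ge\eta$.

(b) Take the pair $(X,-Y)$ given by Corollary~\ref{cor:martingale} with $a=b=48$, and the pairs $(X,-Y)$ given by Proposition~\ref{prop:simplex} for all powers of two $b\le12/\eta$. Place each pair at every $(i,j)\in[s+t]^2$. This produces $O(s^2\log(2/\eta))$ entries.

Fix a usage, and apply Lemma~\ref{lem:usage}, in which $\rho\le3/2$. If $n_1\le8n_2$, then by \eqref{eq:markov} at least half of each of $S_1,S_2$ has weight at most $48$. The first pair then has saving $\gg1$ in at least $d^2/4$ of its places.

If $n_1>8n_2$, then $S_1$ has total weight at most $27n_1/16$. So at least $5n_1/32$ of its indices have weight at most $1$. Choose a power of two $b\in[6n_1/n_2,\ 12n_1/n_2]$, noting that $b\le12/\eta$. By \eqref{eq:markov}, at least $n_2/2$ indices in $S_2$ have weight at most $b$. The entries for this value of $b$ therefore have total saving
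$$\gg\frac{n_1n_2}{b\log(2b)}\gg\frac{n_2^2}{\log(2/\eta)}\ge\frac{d^2}{\log(2/\eta)}.$$
In both cases the average saving is $\gg\eta^2/\log^2(2/\eta)$, and Lemma~\ref{lem:assemble} applies.

(c) Here $d=t-v$, so $t\ge1$, and the upper bound is Proposition~\ref{prop:upper}(b). For the lower bounds, put
$$a:=\lfloor4u/s\rfloor,\qquad k:=\lfloor4u/t\rfloor,\qquad b:=\lfloor4/\eta\rfloor.$$
Then $1\le a\le k\le b$ and $2b\le(2/\eta)^3$. By \eqref{eq:markov}, every usage has at least $d/2$ indices $i\in S_1$ of weight at most $a$, and at least $d/2$ indices $j\in S_2$ of weight at most $b$. Place the pair $(X,-Y)$ from Corollary~\ref{cor:martingale} at every element of $[s+t]^2$. Lemma~\ref{lem:assemble} gives
$$\gamma\ge\frac{\eta^2}{16}(2b)^{-Ca^2}\ge(\eta/2)^{C(u/s)^2}.$$

For the other bound, place the triple $(X,-Y,-Z)$ from Proposition~\ref{prop:triple} at every $(i,j,h)\in[s+t]^3$. Fix a usage, and let $i,j$ be as in the last paragraph. Suppose that $S_1\subseteq I$ and $S_2\subseteq J$, so that $i$ is forward and $j$ is backward. By \eqref{eq:usage}, at most $v/2<t/2$ indices $h\in J$ have $w_h^+\ge2$, and fewer than $t/4$ have $w_h^->k$. At least $t/4$ indices $h\in J$ remain. For each of them, the sumset produced by the entry is
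$$w_i^+X+w_j^-Y+w_h^-Z-w_h^+Z,$$
which is no larger than $kX+bY+kZ-Z$. If instead $S_1\subseteq J$ and $S_2\subseteq I$, the same count gives at least $t/4$ indices $h\in I$ with $w_h^-\le1$ and $w_h^+\le k$. The sumset is then the negative of one of the displayed form. Therefore
$$\gamma\ge\frac{(d/2)^2(t/4)}{(2s)^3}(2b)^{-Ck}\ge\frac{\eta^3}{128}(2b)^{-Ck}\ge(\eta/2)^{Cu/t}.$$

(a) If $u<s$, the lower bound follows from (b). If $u\ge s$, it follows from (c), since $u/t\le u/d=1/\eta$. For the upper bound, we may assume that $\eta<1/2$, because $\gamma\le1$. Then $d/u\le2\eta<1$. Apply Proposition~\ref{prop:upper}(a) with $k:=d$ and $r:=\lfloor\sqrt{u/d}\rfloor$. As $s-u\le d$, we get
$$\gamma\le\frac{(r+1)d}u+\frac1r\ll\sqrt\eta.$$
This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Part (a) follows from Theorem~\ref{thm:main}(b) and Proposition~\ref{prop:upper}(c).

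For part (b), note that $t\le D\le s$. Apply Proposition~\ref{prop:upper}(a) with $k:=t$ and $r:=\lfloor D/t\rfloor$. The first term vanishes if $D=u-s$, and it is at most $D/s=t/D$ if $D=\sqrt{st}$. Hence $\gamma\ll t/D$.

We turn to the lower bound. If $t\ge s/10$, then $\eta\ge1/30$, and Theorem~\ref{thm:main}(b) gives $\gamma\gg1$. So assume that $t<s/10$, whence $v\le s/20$. Take $(X,-Y)$ from Proposition~\ref{prop:simplex} with $b:=\lfloor8D/t\rfloor$. For every $(i,j)\in I\times J$, place this pair once at $(i,j)$ and once at $(i,i)$, giving $2st$ entries.

Fix a usage, and let $z$ be the number of indices in $I$ of weight $0$. For such an index $i$, the entries at $(i,i)$ have saving $1$. So if $z\ge\sqrt{st}/4$, then the average saving is at least $z/(2s)\ge t/(8D)$.

Suppose instead that $z<\sqrt{st}/4$. At most $z+v$ indices in $I$ have $w_i^+=0$, so \eqref{eq:usage} gives
$$|\{i\in I:w_i^+\ge2\}|+\sum_{j\in J}w_j^-\le u-s+z+v\le\min(2D,\ 4s/5).$$
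All but at most $v$ indices in $I$ are forward, and all but at most $v$ indices in $J$ are backward. Hence at least $s/10$ indices in $I$ are forward with weight at most $1$, and at least $t/4$ indices in $J$ are backward with weight at most $b$. The average saving is then $\gg1/(b\log(2b))$. In either case, Lemma~\ref{lem:assemble} gives the desired bound.
\end{proof}

\end{document}
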